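\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\dd{\mathrm{d}}

\begin{document}

\title[Subcritical branching killed Brownian motion]{An elementary proof of the
asymptotics of subcritical branching killed Brownian motion with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a subcritical branching Brownian motion with drift, killed at the
origin, whose offspring law satisfies the $L\log L$ condition. Hou, Ren, Song and
Zhu found the exact decay of its survival probability, of the tail of its maximum
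at time $t$, and of the tail of its all time maximum, and deduced a Yaglom-type
theorem. We give a short proof of all these results, for every drift and under the
same assumption. The proof conditions on the family tree and computes first
moments. It uses no F-KPP equation, Feynman--Kac formula or change of measure.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$, $\rho\in\R$ and a probability distribution $\{p_k:k\ge0\}$. In a
branching Brownian motion with drift $-\rho$, each particle lives for an
exponential time of rate $\beta$, during which it performs a Brownian motion with
drift $-\rho$. At its place of death it leaves $k$ children with probability
$p_k$. All lifetimes, offspring numbers and displacements are independent. Under
$\P_x$ the system starts from one particle at $x$. We write $\cN_t$ for the set of
particles alive at time $t$, and $X_u(s)$ for the position at time $s$ of $u$ or of
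its ancestor. With the convention $\max\emptyset=-\infty$, put
\[
\zeta:=\inf\{t\ge0:\cN_t=\emptyset\},\qquad
M_t:=\max_{u\in\cN_t}X_u(t),\qquad M:=\sup_{t\ge0}M_t .
\]
The drift is fixed throughout and is left out of the notation.

We work in the subcritical case $m:=\sum_k kp_k\in(0,1)$, and set
\[
\alpha:=\beta(1-m),\qquad g(t):=\P_0(\zeta>t),\qquad
\kappa:=\sqrt{2\alpha+\rho^2}.
\]
The number of particles $|\cN_t|$ is a continuous-time Galton--Watson process
with mean $e^{-\alpha t}$. By a classical theorem
\cite[Theorem 2.4, p.~121]{AH}, the condition
\begin{equation}\label{LlogL}
\sum_{k\ge1}k(\log k)p_k<\infty
\end{equation}
is equivalent to
\begin{equation}\label{Csub}
C_{sub}:=\lim_{t\to\infty}e^{\alpha t}g(t)\in(0,\infty).
\end{equation}
The implication that we need is reproved in Remark \ref{rem:GW}.

The tail of $M$ was studied under a third moment assumption on the offspring law
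by Sawyer and Fleischman \cite{SF} for $\rho=0$, by Profeta \cite{Pr} for
spectrally negative L\'evy motions, and by Neuman and Zheng \cite{NZ} for random
walks.

Our subject is the system in which a particle that touches the origin is removed,
together with all its future descendants. For $x>0$ let
\[
\widetilde\cN_t:=\Big\{u\in\cN_t:\min_{s\le t}X_u(s)>0\Big\},\qquad
\widetilde Z_t:=\sum_{u\in\widetilde\cN_t}\delta_{X_u(t)},
\]
and define $\widetilde\zeta$, $\widetilde M_t$, $\widetilde M$ as above, with
$\widetilde\cN_t$ in place of $\cN_t$. For supercritical branching and a strong
drift towards the origin, the decay of the survival probability was found by
Harris and Harris \cite{HH}. The subcritical case was settled by Hou, Ren, Song
and Zhu \cite{HRSZ}. They derive Feynman--Kac representations from the one-sided
F-KPP equation and its stationary counterpart, and estimate the resulting path
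functionals, using a Bessel process for the all time maximum. Ren, Song and Zhu
\cite{RSZ} extended this approach to L\'evy motions. Hou and Zhang \cite{HZ}
treated the all time maximum of branching random walks, with and without killing,
by renewal theory and a Feynman--Kac formula.

The purpose of this paper is to give a simpler proof of the main results of
\cite{HRSZ}. We state them with their original numbering. The first concerns
survival. As usual, $\sim$ means that the ratio of the two sides tends to $1$.

\begin{theorem}[\cite{HRSZ}]\label{thm1}
Assume \eqref{LlogL} and let $x>0$. As $t\to\infty$:
\begin{enumerate}
\item[(i)] for $\rho=0$,\quad
$\sqrt t\,e^{\alpha t}\,\P_x(\widetilde\zeta>t)\to\sqrt{2/\pi}\,C_{sub}\,x$;
\item[(ii)] for $\rho<0$,\quad
$e^{\alpha t}\,\P_x(\widetilde\zeta>t)\to C_{sub}(1-e^{2\rho x})$;
\item[(iii)] for $\rho>0$,\quad
$t^{3/2}e^{(\alpha+\rho^2/2)t}\,\P_x(\widetilde\zeta>t)\to
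\sqrt{2/\pi}\,C_0(\rho)\,xe^{\rho x}$, where
\[
C_0(\rho):=\lim_{N\to\infty}e^{(\alpha+\rho^2/2)N}
\int_0^\infty ye^{-\rho y}\,\P_y(\widetilde\zeta>N)\,\dd y\in(0,\infty).
\]
\end{enumerate}
In all three cases
$\P_x(\widetilde\zeta>t)\sim\Gamma_\rho\,\E_x\widetilde Z_t((0,\infty))$, with
$\Gamma_\rho=C_{sub}$ for $\rho\le0$ and $\Gamma_\rho=\rho^2C_0(\rho)$ for
$\rho>0$.
\end{theorem}

The second result gives the tail of the all time maximum.

\begin{theorem}[\cite{HRSZ}]\label{thm2}
Assume \eqref{LlogL} and let $\rho\in\R$. There is $C_*(\rho)\in(0,\infty)$ such
that
\[
\lim_{y\to\infty}e^{(\rho+\kappa)y}\,\P_x(\widetilde M>y)
=2C_*(\rho)\,e^{\rho x}\sinh(\kappa x)\qquad\text{for all }x>0 .
\]
\end{theorem}

\begin{remark}
Our proof also shows that $C_*(\rho)$ is the constant of the process without
killing: $e^{(\rho+\kappa)y}\P_0(M>y)$ decreases to $C_*(\rho)$, and
$C_{sub}\le C_*(\rho)\le1$. For random walks, a relation of this kind between the
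two tails is proved in \cite{HZ}.
\end{remark}

The third result describes the maximum at time $t$. Let $\phi$ be the standard
normal density.

\begin{theorem}[\cite{HRSZ}]\label{thm3}
Assume \eqref{LlogL} and let $x>0$. As $t\to\infty$:
\begin{enumerate}
\item[(i)] for $\rho=0$ and $z\ge0$,
\[
\sqrt t\,e^{\alpha t}\,\P_x(\widetilde M_t>\sqrt t z)\to
\sqrt{2/\pi}\,C_{sub}\,xe^{-z^2/2};
\]
\item[(ii)] for $\rho<0$ and $z\in\R$,
\[
e^{\alpha t}\,\P_x(\widetilde M_t>\sqrt t z-\rho t)\to
C_{sub}(1-e^{2\rho x})\int_z^\infty\phi(r)\,\dd r;
\]
\item[(iii)] for $\rho>0$ and $z\ge0$,
\[
t^{3/2}e^{(\alpha+\rho^2/2)t}\,\P_x(\widetilde M_t>z)\to
\sqrt{2/\pi}\,C_z(\rho)\,xe^{\rho x},
\]
where
\[
C_z(\rho):=\lim_{N\to\infty}e^{(\alpha+\rho^2/2)N}
\int_0^\infty ye^{-\rho y}\,\P_y(\widetilde M_N>z)\,\dd y\in(0,\infty).
\]
\end{enumerate}
In {\rm(i)} and {\rm(ii)} the probability is asymptotic to
$C_{sub}\,\E_x\widetilde Z_t((\sqrt tz-\rho t,\infty))$. In {\rm(iii)} it is
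asymptotic to
$\frac{\rho^2C_z(\rho)e^{\rho z}}{\rho z+1}\,\E_x\widetilde Z_t((z,\infty))$.
\end{theorem}

A Yaglom-type theorem follows.

\begin{corollary}[\cite{HRSZ}]\label{cor}
Assume \eqref{LlogL} and let $x>0$. Under
$\P_x(\,\cdot\mid\widetilde\zeta>t)$, as $t\to\infty$:
\begin{enumerate}
\item[(i)] for $\rho=0$, $\widetilde M_t/\sqrt t$ converges weakly to the
Rayleigh law $ze^{-z^2/2}1_{\{z>0\}}\dd z$;
\item[(ii)] for $\rho<0$, $(\widetilde M_t+\rho t)/\sqrt t$ converges weakly to
the standard normal law;
\item[(iii)] for $\rho>0$, $\widetilde M_t$ converges weakly to a law that does
not depend on $x$.
\end{enumerate}
\end{corollary}

Everything rests on one fact: a particle selected by looking only at the family
tree follows an ordinary Brownian path. This turns a telescoping sum into a
two-sided bound (Lemma \ref{lem:sandwich}), which yields Theorems \ref{thm1} and
\ref{thm3} for all drifts. For Theorem \ref{thm2} we follow the last particle to
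die, and apply a union bound at hitting times (Lemma \ref{lem:hit}).

\begin{remark}
Several ideas come from earlier work. Cutting at time $t-N$, and letting first
$t$ and then $N$ tend to infinity, is taken from \cite{HRSZ}. For $\rho>0$ that
paper extracts essentially the bounds of Lemma \ref{lem:sandwich} from the
Feynman--Kac formula, and our final passage to the limit is the same. What we add
is a direct proof of these bounds, the observation that they also settle
$\rho\le0$ (replacing \cite[Lemmas 3.1--3.4]{HRSZ}), and a different proof of
Theorem \ref{thm2}. The telescoping sum is a decomposition according to the
leftmost successful particle, as in Geiger \cite{Ge}. Lemma \ref{lem:hit} is a
first moment bound on a stopping line, a tool due to Neveu \cite{Ne} and Chauvin
\cite{Ch}. Fu and Hong have applied such lines, together with a spine, to
subcritical branching random walks; see the account in \cite{FH}. Subadditivity
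or monotonicity is used to produce a tail constant in \cite{NZ,HRSZ} as well.
\end{remark}

{\bf Organization of the paper:}
Section \ref{sec:BM} contains the Brownian computations and Section
\ref{sec:tree} the two lemmas on the branching system. Theorems \ref{thm1} and
\ref{thm3} and Corollary \ref{cor} are proved in Section \ref{sec:time}, and
Theorem \ref{thm2} in Section \ref{sec:max}.

\section{Preliminaries}

\subsection{Some formulas for Brownian motion}\label{sec:BM}

Under $\bP_x$, let $B$ be a Brownian motion with drift $-\rho$ started at $x$,
and let $\tau_b$ be its hitting time of $b$. Put
\[
h(x):=e^{(\rho+\kappa)x}-e^{(\rho-\kappa)x}=2e^{\rho x}\sinh(\kappa x).
\]
Optional stopping of the martingales $e^{(\rho\pm\kappa)B_t-\alpha t}$ and of
their difference gives the standard formulas
\begin{equation}\label{exit}
\bE_x[e^{-\alpha\tau_b}]=e^{\rho(x-b)-\kappa|x-b|},\qquad
\bE_x[e^{-\alpha\tau_b};\tau_b<\tau_0]=\frac{h(x)}{h(b)},
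\end{equation}
the first for all $x,b\in\R$ and the second for $0<x<b$. A Brownian bridge of
length $t$ from $x>0$ to $y>0$ avoids $0$ with probability $1-e^{-2xy/t}$, by the
reflection principle. Hence
\begin{equation}\label{density}
\bP_x(\tau_0>t,\,B_t\in\dd y)=\frac{1}{\sqrt{2\pi t}}\,
e^{-(y-x+\rho t)^2/(2t)}\big(1-e^{-2xy/t}\big)\,\dd y,\qquad y>0 .
\end{equation}

For $\rho\le0$, a fixed $x>0$ and $z\in[-\infty,\infty)$, define
\[
\begin{array}{lll}
c_t:=\sqrt t,\quad & F(z):=\sqrt{2/\pi}\,xe^{-(z^+)^2/2} &\text{if }\rho=0,\\[4pt]
c_t:=1, & F(z):=(1-e^{2\rho x})\int_z^\infty\phi(r)\,\dd r\quad &\text{if }\rho<0.
\end{array}
\]

\begin{lemma}\label{lem:BM}
Let $x>0$ and $t\to\infty$.
\begin{enumerate}
\item[(i)] If $\rho\le0$ and $r_t\to z$ in $[-\infty,\infty)$, then
\[
c_t\,\bP_x(\tau_0>t,\,B_t+\rho t>\sqrt t\,r_t)\to F(z).
\]
\item[(ii)] If $\rho>0$ and $f$ is a bounded Borel function, then
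\[
t^{3/2}e^{\rho^2t/2}\,\bE_x[f(B_t);\tau_0>t]\to
\sqrt{2/\pi}\,xe^{\rho x}\int_0^\infty f(y)\,ye^{-\rho y}\,\dd y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are dominated convergence in \eqref{density}.

(i) With $y=\sqrt t\,r-\rho t$, the left side becomes
\[
\int_{r_t}^\infty\phi\big(r-x/\sqrt t\big)\,
c_t\big(1-e^{2\rho x-2xr/\sqrt t}\big)^+\,\dd r .
\]
The integrand tends to $2xr^+\phi(r)$ if $\rho=0$, and to
$(1-e^{2\rho x})\phi(r)$ if $\rho<0$. For $t\ge1$ it is at most
$(1+2x|r|)e^{x|r|}\phi(r)$.

(ii) The density in \eqref{density}, multiplied by $t^{3/2}e^{\rho^2t/2}$, equals
\[
(2\pi)^{-1/2}\,e^{\rho(x-y)}\,e^{-(y-x)^2/(2t)}\;t\big(1-e^{-2xy/t}\big).
\]
This is bounded by, and converges to, $\sqrt{2/\pi}\,xe^{\rho x}ye^{-\rho y}$.
\end{proof}

\subsection{Conditioning on the family tree}\label{sec:tree}

Let $\cT$ be the family tree of the process without killing. It records the
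Ulam--Harris label and the life interval $J_u$ (closed on the left, open on the
right) of each particle $u$, but no positions. It is almost surely finite. We let
the Brownian motion of each particle run on after its death, so that $X_u$ is
defined on $[0,\infty)$. Since the displacements are independent of the tree,
\begin{equation}\label{indep}
\text{under $\P_x$ and given $\cT$, each path $X_u$ has law $\bP_x$.}
\end{equation}
For $x>0$, $t\ge0$ and $z\in[-\infty,\infty)$, put
\[
Q_z(x,t):=\P_x(\widetilde M_t>z).
\]
Thus $Q_z(x,t)\le g(t)$, and $Q_z(x,t)=\P_x(\widetilde\zeta>t)$ for $z\le0$.
Summing \eqref{indep} over $u\in\cN_t$ gives
\begin{equation}\label{mean}
\E_x\widetilde Z_t((z,\infty))=e^{-\alpha t}\,\bP_x(\tau_0>t,\,B_t>z).
\end{equation}

\begin{lemma}\label{lem:sandwich}
Let $x>0$, $z\in[-\infty,\infty)$, $s,N\ge0$ and $t=s+N$. With
$\bar q:=\bE_x[Q_z(B_s,N);\tau_0>s]$, we have
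\begin{equation}\label{sandwich}
\frac{g(t)}{g(N)}\,\bar q\;\le\;Q_z(x,t)\;\le\;e^{-\alpha s}\,\bar q .
\end{equation}
\end{lemma}

\begin{proof}
List $\cN_s$ as $u_1,\dots,u_n$ in the lexicographic order of the labels. Let
$q_i:=Q_z(X_{u_i}(s),N)$ if $u_i\in\widetilde\cN_s$, and $q_i:=0$ otherwise. Then
$0\le q_i\le\theta:=g(N)$, and $\E_x[q_i\mid\cT]=\bar q$ by \eqref{indep}. The
branching property at time $s$ gives
\begin{equation}\label{branching}
Q_z(x,t)=\E_x\Big[1-\prod_{i=1}^n(1-q_i)\Big],\qquad
g(t)=\E_x\big[1-(1-\theta)^n\big].
\end{equation}
Since $1-\prod_{i}(1-q_i)=\sum_i q_i\prod_{j<i}(1-q_j)$, we have
\[
\sum_{i=1}^nq_i(1-\theta)^{i-1}\;\le\;1-\prod_{i=1}^n(1-q_i)\;\le\;
\sum_{i=1}^nq_i .
\]
Given $\cT$, the two outer sums have means $\bar q\,(1-(1-\theta)^n)/\theta$ and
$\bar q\,n$. Now take expectations, using \eqref{branching} and
$\E_xn=e^{-\alpha s}$.
\end{proof}

The second identity in \eqref{branching} also gives
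$g(t)\le\theta\,\E_xn=e^{-\alpha s}g(N)$. Hence, under \eqref{LlogL},
\begin{equation}\label{mono}
a(t):=e^{\alpha t}g(t)\ \text{ decreases from $a(0)=1$ to $C_{sub}>0$.}
\end{equation}

\begin{remark}\label{rem:GW}
For completeness we recall why \eqref{LlogL} makes this limit positive. The
backward equation $g'=\beta\big(1-g-\sum_kp_k(1-g)^k\big)$ and the bound
$g(t)\le e^{-\alpha t}$ give
\[
-\frac{a'(t)}{a(t)}=\beta\sum_{k\ge1}p_k\sum_{i=0}^{k-1}\big(1-(1-g(t))^i\big)
\le\beta\sum_{k\ge1}kp_k\min\{1,ke^{-\alpha t}\}.
\]
The integral of the right side over $t\ge0$ is
$\frac\beta\alpha\sum_{k\ge1}k(1+\log k)p_k<\infty$.
\end{remark}

The next lemma is a union bound at a hitting time. Put $w(y):=\P_0(M>y)$.

\begin{lemma}\label{lem:hit}
Let $x,b,y\in\R$. Let $T$ be either $\tau_b$, or the time equal to $\tau_b$ on
$\{\tau_b<\tau_0\}$ and to $\infty$ elsewhere. Write $T_u$ for this time computed
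from the path $X_u$. Then
\[
\P_x\big(\exists\,t\ge0,\ u\in\cN_t:\ T_u\le t,\ X_u(t)>y\big)
\le\bE_x[e^{-\alpha T}]\,w(y-b).
\]
\end{lemma}

\begin{proof}
Let $L:=\{u:T_u\in J_u\}$ be the set of particles during whose life $T$ occurs.
By \eqref{indep},
\[
\E_x|L|=\E_x\sum_{u}\bP_x(T\in J_u)
=\int_{[0,\infty)}\E_x|\cN_r|\;\bP_x(T\in\dd r)=\bE_x[e^{-\alpha T}].
\]
Fix a label $u$ and condition on $u\in L$. The remaining lifetime of $u$ at time
$T_u$ is exponential, by lack of memory. Its subsequent path is an independent
Brownian motion with drift started at $b$, by the strong Markov property. So from
time $T_u$ on, $u$ and its descendants form a process of law $\P_b$, which exceeds
$y$ with probability $w(y-b)$. On the event in the statement, this happens for at
least one $u\in L$. Summing over labels gives the bound $\E_x|L|\,w(y-b)$.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm3}}\label{sec:time}

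We prove the two theorems together. Throughout, $x>0$ is fixed and $s=t-N$.

\medskip
{\bf The case $\rho\le0$.}
Let $z\in[-\infty,\infty)$ and $z_t:=\sqrt tz-\rho t$. We claim that
\begin{equation}\label{goal}
\lim_{t\to\infty}c_te^{\alpha t}Q_{z_t}(x,t)=C_{sub}F(z).
\end{equation}
With $N=0$, the lower bound in \eqref{sandwich} reads
$Q_{z_t}(x,t)\ge g(t)\,\bP_x(\tau_0>t,B_t>z_t)$. By Lemma \ref{lem:BM}(i), the
lower limit in \eqref{goal} is therefore at least $C_{sub}F(z)$.

Now fix $N>0$, and let $\nu$ be the law of $M_N$ under
$\P_0(\,\cdot\mid\zeta>N)$, a probability measure on $\R$. Ignoring the killing
gives $Q_{z_t}(y,N)\le g(N)\,\nu((z_t-y,\infty))$. So the upper bound in
\eqref{sandwich} yields
\[
c_te^{\alpha t}Q_{z_t}(x,t)\le a(N)\,\frac{c_t}{c_s}
\int_\R c_s\,\bP_x(\tau_0>s,\,B_s>z_t-\xi)\,\nu(\dd\xi).
\]
For each $\xi$ we have $(z_t-\xi+\rho s)/\sqrt s\to z$ as $t\to\infty$, so the
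integrand tends to $F(z)$ by Lemma \ref{lem:BM}(i). It is at most
$c_s\bP_x(\tau_0>s)$, which is bounded by the same lemma. Also $c_t/c_s\to1$.
Hence the upper limit in \eqref{goal} is at most $a(N)F(z)$. Letting $N\to\infty$
proves \eqref{goal}.

For $z=-\infty$, \eqref{goal} is Theorem \ref{thm1}(i) and (ii). For finite $z$
it gives Theorem \ref{thm3}(i) and (ii). Finally,
$c_te^{\alpha t}\E_x\widetilde Z_t((z_t,\infty))\to F(z)>0$ by \eqref{mean} and
Lemma \ref{lem:BM}(i), which gives the comparisons with the mean.

\medskip
{\bf The case $\rho>0$.}
Let $z\ge0$ and $\lambda:=\alpha+\rho^2/2$, and put
\[
R(t):=\frac{t^{3/2}e^{\lambda t}Q_z(x,t)}{\sqrt{2/\pi}\,xe^{\rho x}},\qquad
I_N:=e^{\lambda N}\int_0^\infty ye^{-\rho y}Q_z(y,N)\,\dd y .
\]
The lower bound in \eqref{sandwich} is $a(t)/a(N)$ times the upper bound. Applying
Lemma \ref{lem:BM}(ii) at time $s$ to $f=Q_z(\cdot,N)$, we get for every $N\ge0$
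\begin{equation}\label{squeeze}
\frac{C_{sub}}{a(N)}\,I_N\le\liminf_{t\to\infty}R(t)\le
\limsup_{t\to\infty}R(t)\le I_N .
\end{equation}
Since $a(N)\to C_{sub}$, it follows that
\[
\limsup_{t\to\infty}R(t)\le\liminf_{N\to\infty}I_N\le
\limsup_{N\to\infty}I_N\le\liminf_{t\to\infty}R(t).
\]
So $R(t)$ and $I_N$ have a common limit $C_z(\rho)$. It is positive and finite,
because \eqref{squeeze} with $N=0$ says that
\begin{equation}\label{Cz}
C_{sub}I_0\le C_z(\rho)\le I_0=\int_z^\infty ye^{-\rho y}\,\dd y
=\frac{(\rho z+1)e^{-\rho z}}{\rho^2}.
\end{equation}
By \eqref{mean} and Lemma \ref{lem:BM}(ii),
$Q_z(x,t)/\E_x\widetilde Z_t((z,\infty))\to C_z(\rho)/I_0$. This proves Theorem
\ref{thm3}(iii), and $z=0$ gives the rest of Theorem \ref{thm1}. \qed

\medskip
{\bf Proof of Corollary \ref{cor}.}
For $\rho\le0$, the conditional probability that
$(\widetilde M_t+\rho t)/\sqrt t>z$ tends to $F(z)/F(-\infty)$ by \eqref{goal}.
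This is the Rayleigh tail if $\rho=0$ and the normal tail if $\rho<0$. For
$\rho>0$, the conditional probability that $\widetilde M_t>z$ tends to
$C_z(\rho)/C_0(\rho)$ for every $z\ge0$. This nonincreasing function of $z$ does
not depend on $x$, equals $1$ at $z=0$, and vanishes at infinity by \eqref{Cz}.
Its right-continuous version is thus the tail of a probability law on
$[0,\infty)$, which is the weak limit. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:max}

Put $\gamma:=\rho+\kappa>0$. We first find the tail of $M$, and then compare
$\widetilde M$ with $M$.

\medskip
{\bf Step 1: the process without killing.}
Let $0<b\le y$. A path from $0$ that exceeds $y$ has first hit $b$. So Lemma
\ref{lem:hit} and \eqref{exit} give $w(y)\le e^{-\gamma b}w(y-b)$. In other words,
$e^{\gamma y}w(y)$ is nonincreasing on $[0,\infty)$. Call its limit $C_*(\rho)$;
it is at most $w(0)\le1$.

To see that the limit is positive, follow the last particle to die. This particle
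and its death time $\zeta$ are determined by $\cT$. By \eqref{indep}, its path has
law $\bP_0$ and is independent of $\zeta$. If the path hits $y$ before time
$\zeta$, then almost surely it exceeds $y$ before time $\zeta$. Therefore, by
\eqref{mono} and \eqref{exit},
\[
w(y)\ge\bE_0[g(\tau_y);\tau_y<\infty]\ge C_{sub}\,\bE_0[e^{-\alpha\tau_y}]
=C_{sub}\,e^{-\gamma y}.
\]
We have shown that
\begin{equation}\label{wlimit}
\lim_{y\to\infty}e^{\gamma y}w(y)=C_*(\rho)\in[C_{sub},1].
\end{equation}

{\bf Step 2: the effect of killing.}
Let $0<x<b<y$. On $\{\widetilde M>y\}$, some line of descent hits $b$ before $0$
and later exceeds $y$. On $\{M>y\}\setminus\{\widetilde M>y\}$, some line of
descent hits $0$ and later exceeds $y$. Apply Lemma \ref{lem:hit} and
\eqref{exit} to these two events. Since $\P_x(M>y)=w(y-x)$, we obtain
\[
w(y-x)-e^{(\rho-\kappa)x}w(y)\;\le\;\P_x(\widetilde M>y)\;\le\;
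\frac{h(x)}{h(b)}\,w(y-b).
\]
Multiply by $e^{\gamma y}$ and let $y\to\infty$. By \eqref{wlimit}, the left side
tends to
\[
C_*(\rho)\big(e^{\gamma x}-e^{(\rho-\kappa)x}\big)=C_*(\rho)h(x),
\]
and the right side tends to
\[
C_*(\rho)h(x)\,\frac{e^{\gamma b}}{h(b)}=\frac{C_*(\rho)h(x)}{1-e^{-2\kappa b}}.
\]
Letting $b\to\infty$, we conclude that
$e^{\gamma y}\P_x(\widetilde M>y)\to C_*(\rho)h(x)
=2C_*(\rho)e^{\rho x}\sinh(\kappa x)$. \qed

\begin{thebibliography}{99}

\bibitem{AH} S. Asmussen and H. Hering, \emph{Branching Processes}.
Birkh\"auser, Boston, 1983.

\bibitem{Ch} B. Chauvin, Product martingales and stopping lines for branching
Brownian motion. \emph{Ann. Probab.} \textbf{19} (1991), 1195--1205.

\bibitem{FH} W. Fu and W. Hong, On the maximal displacement of subcritical
branching random walk in random environment. arXiv:2605.20800.

\bibitem{Ge} J. Geiger, Elementary new proofs of classical limit theorems for
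Galton--Watson processes. \emph{J. Appl. Probab.} \textbf{36} (1999), 301--309.

\bibitem{HH} J. W. Harris and S. C. Harris, Survival probabilities for branching
Brownian motion with absorption. \emph{Electron. Commun. Probab.} \textbf{12}
(2007), 81--92.

\bibitem{HRSZ} H. Hou, Y.-X. Ren, R. Song and Y. Zhu, Asymptotic behaviors of
subcritical branching killed Brownian motion with drift. arXiv:2407.01816.

\bibitem{HZ} H. Hou and S. Zhang, On the maximal displacement of subcritical
branching random walks with or without killing. arXiv:2508.15156.

\bibitem{NZ} E. Neuman and X. Zheng, On the maximal displacement of subcritical
branching random walks. \emph{Probab. Theory Related Fields} \textbf{167} (2017),
1137--1164.

\bibitem{Ne} J. Neveu, Multiplicative martingales for spatial branching
processes. In \emph{Seminar on Stochastic Processes, 1987}. Birkh\"auser, Boston,
1988.

\bibitem{Pr} C. Profeta, Maximal displacement of spectrally negative branching
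L\'evy processes. \emph{Bernoulli} \textbf{30} (2024), 961--982.

\bibitem{RSZ} Y.-X. Ren, R. Song and Y. Zhu, Asymptotic behaviors of subcritical
branching killed L\'evy processes. arXiv:2503.03580.

\bibitem{SF} S. Sawyer and J. Fleischman, Maximum geographic range of a mutant
allele considered as a subtype of a Brownian branching random field.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{76} (1979), 872--875.

\end{thebibliography}

\end{document}
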